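# The asymptotic number of closed λ-terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find asymptotic equivalents for the number of closed λ-terms of size $n$ in the two classical size models, where a variable has size 1 or size 0. In both models the previous upper and lower bounds differed by an exponential factor. We also prove that, when every node has size 1, almost all closed terms are strongly normalizing. The proof bounds a height parameter, analyses the resulting generating functions uniformly in the bound, and sums over all heights.

## 1. Introduction

A closed λ-term, up to renaming of variables, is a plane unary–binary tree in which each leaf points to one of its unary ancestors. Leaves are *variables*, unary nodes are *abstractions*, and binary nodes are *applications*. Abstractions and applications have size 1, and variables have size $\delta\in\{0,1\}$. Let $T_n$ be the number of closed terms of size $n$, and put $\kappa=1+\delta$.

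### Previous results

The asymptotics of $T_n$ is left open in [2, 3, 4]; see [8, §1] for the history. The best bounds I know of are the following. For $\delta=1$, Bodini, Gardy, Gittenberger and Jacquot [3, Theorem 3] proved bounds of the form
$$\Big(\frac{(4-o(1))\,n}{e\log n}\Big)^{n/2}\le T_n\le\Big(\frac{(9+o(1))\,n}{e\log n}\Big)^{n/2}.$$
For $\delta=0$, David, Grygiel, Kozik, Raffalli, Theyssier and Zaionc [2] proved
$$\Big(\frac{(4-o(1))\,n}{\log n}\Big)^{n-n/\log n}\le T_n\le\Big(\frac{(12+o(1))\,n}{\log n}\Big)^{n-n/(3\log n)}.$$

Asymptotic equivalents are known for subclasses. These include terms with bounded nesting or bounded binding length [4, 5] and, very recently, terms in which each abstraction binds at most $p$ variables [6]. They are also known when a variable is charged for its de Bruijn index in unary, which makes the growth merely exponential [7].

A term is *strongly normalizing* (SN) if it has no infinite β-reduction sequence. The main theorem of [2] is that almost all closed terms are SN when $\delta=0$. This depends on the size model: with unary de Bruijn indices almost no term is SN [9]. To my knowledge the case $\delta=1$ was open.

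### New results

Define real numbers $k=k(n)$ and $\ell=\ell(n)$ by
$$\ell=\frac nk=\log(4k)+\frac{1-\delta}2 .$$
Thus $\ell\sim\log n$ and $k\sim n/\log n$.

**Theorem 1.** *If $\delta=1$, then*
$$T_n\sim C_*\,\frac{1}{k^{11/16}\,\ell^{1/2}}\Big(\frac{4k}e\Big)^{n/2}\exp\Big(\frac k2+\Big(\frac\ell2-1\Big)\sqrt k\Big).$$
*Here $C_*=2^{-3/8}\pi^{1/4}e^{3/16}f_1(\log2)$ is strictly positive, and $f_1$ is defined in (9). If $\delta=0$, then*
$$T_n\sim\frac{8}{\sqrt e\,(2\pi)^{1/4}}\;\frac{k^{1/4}}{\ell^{2}}\Big(\frac{4k}e\Big)^{n}e^{k}.$$

The *binding height* of a closed term is the least $h$ such that every variable points to one of the first $h$ abstractions on its path from the root.

**Theorem 2.** *Let $H_n$ be the binding height of a uniformly random closed term of size $n$. Then*
$$\frac{H_n-k+\delta\sqrt k/2}{\sqrt{\kappa k/\ell}}$$
*converges in distribution to a standard normal variable.*

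**Theorem 3.** *The probability that a uniformly random closed term of size $n$ is not SN is $O(n^{-1/2}\log^{3/2}n)$ if $\delta=1$, and $O(n^{-1}\log^{7/2}n)$ if $\delta=0$.*

### Method

Genitrini, Gittenberger, Kauers and Wallner [1] view a compacted binary tree as a tree with pointers into a pool of available targets. Its ordinary generating function diverges. They bound a height parameter, relate the generating functions for consecutive bounds, and analyse the singularities for each fixed bound.

We apply this strategy to λ-terms, and let the bound grow with $n$. For fixed $h$, our truncated series are those found in [5] for bindings of bounded length. The new ingredient is a uniform analysis of the difference of two consecutive truncations. This difference is a product of series with nonnegative coefficients, so it can be controlled on its whole circle of convergence.

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

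## 2. Terms of a given binding height

The *level* of a node is the number of abstractions strictly above it. A term, possibly open, is *inert* if none of its own abstractions binds a variable. Inert terms with variables from a pool of size $m$ have the generating function
$$N_m=mz^\delta+zN_m+zN_m^2,\qquad N_m=\frac{1-z-\sqrt{(1-z)^2-4mz^\kappa}}{2z}.$$

Fix $h\ge1$. In a term of binding height at most $h$, a variable at level $m$ has $\min(m,h)$ possible targets. Let $L_m(z)$ count the subterms that may occur at level $m$ in such a term. Then
$$L_h=N_h,\qquad L_m=mz^\delta+zL_{m+1}+zL_m^2\quad(0\le m<h).\tag{1}$$

A tilde will denote the same object for the bound $h-1$. Thus $\tilde L_h=\tilde L_{h-1}=N_{h-1}$, and $\tilde L_m$ also satisfies the recurrence in (1) for all $m<h$. Coefficientwise,
$$N_m\le\tilde L_m\le L_m\le N_h\qquad(m<h).$$

Let $T_{n,h}$ be the number of closed terms of size $n$ and binding height exactly $h$. Put $D_h(z)=\sum_nT_{n,h}z^n$ and $\Delta_m=L_m-\tilde L_m$, so that $D_h=\Delta_0$. Subtracting the two recurrences gives
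$$\Delta_m=A_m\Delta_{m+1},\qquad A_m=\frac{z}{1-z(L_m+\tilde L_m)},\qquad D_h=(N_h-N_{h-1})\prod_{m=0}^{h-1}A_m.\tag{2}$$
Every factor has nonnegative coefficients.

Let $r=r_h$ be the least positive root of $(1-z)^2=4hz^\kappa$. Explicitly,
$$1/r=1+2\sqrt h\quad(\delta=1),\qquad 1/r=(\sqrt h+\sqrt{h+1})^2\quad(\delta=0).$$
We have $r\le1/3$ and $2rN_h(r)=1-r<1$. Hence all the series above converge absolutely for $|z|\le r$.

Write $z=re^{-i\varphi}$ with $|\varphi|\le\pi$, and $z^{1/2}=\sqrt r\,e^{-i\varphi/2}$. Set
$$\beta=2z^{\kappa/2},\qquad\theta=\frac{2z}\beta=z^{(1-\delta)/2},\qquad\xi=\frac{(1-z)^2}{\beta^2}-h,$$
$$Q_m=\frac{1-z-2zN_m}\beta,\qquad w_m=\frac{1-2zL_m}\beta,\qquad B_m=L_m-N_m.$$
**We always write $d=h-m$.** The definitions and (1) give
$$Q_m^2=\xi+d,\qquad w_m=Q_m+\frac\theta2-\theta B_m,\qquad w_m^2=\xi+d-\frac{\theta^2}4+\theta w_{m+1},\tag{3}$$
the last identity for $m<h$. The factors in (2) become
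$$A_m=\frac\theta{w_m+\tilde w_m}=\frac{\theta}{2Q_m+\theta(1-B_m-\tilde B_m)},\qquad N_h-N_{h-1}=\frac{Q_{h-1}-Q_h}\theta.\tag{4}$$

**Lemma 4.** *At $z=r$, for $0\le m<h$,*
$$\tilde w_m\ge w_m\ge\sqrt d,\qquad B_m\le\frac1d,\qquad L_{m+1}-N_m\le\frac2{\theta\sqrt d}.$$
*Consequently $|B_m(z)|\le1/d$ and $|\tilde B_m(z)|\le1/d$ for all $|z|=r$.*

*Proof.* At $z=r$ we have $\xi=0$, $Q_m=\sqrt d$ and $0<\theta\le1$. Since $L_j\le N_h$, every $w_j$ is at least $\theta/2$. So (3) gives $w_m\ge\sqrt d$, and then $B_m\le1/2$. The inequality $\tilde w_m\ge w_m$ follows from $\tilde L_m\le L_m$.

Subtract the last identity of (3) from $(Q_m+\theta/2)^2=d-\theta^2/4+\theta(Q_m+\theta/2)$ and divide by $\theta$. This gives
$$B_m\Big(Q_m+\frac\theta2+w_m\Big)=\theta(L_{m+1}-N_m)=\sqrt d-\sqrt{d-1}+\theta B_{m+1}.$$

We use induction on $d$. The number $B_{m+1}$ is $0$ if $d=1$, at most $1/2$ if $d=2$, and at most $1/(d-1)$ if $d\ge3$. In each case it is at most $1/\sqrt d$. So the right side is at most $2/\sqrt d$, while the left side is at least $2\sqrt d\,B_m$. This proves the two remaining inequalities at $z=r$.

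The last assertion holds because $0\le\tilde B_m\le B_m$ coefficientwise. ∎

**Lemma 5.** *For all $h\ge1$ and $|\varphi|\le\pi$,*
$$|D_h(re^{-i\varphi})|\le2D_h(r)\exp\big(-c\min(h|\varphi|,\sqrt h)\big).$$

*Proof.* First, $|\xi|\le h+h(1+r)^2/(1-r)^2\le5h$. Suppose $1\le d\le|\xi|/26$. Then $d\le h$ and $|Q_m|\ge5\sqrt d$. By (4) and Lemma 4,
$$|\theta/A_m(z)|\ge10\sqrt d-3\ge2(2\sqrt d+1)\ge2|\theta|/A_m(r).$$
So $|A_m(z)|\le A_m(r)/2$ for these $d$. Every other factor in (2) is bounded in modulus by its value at $r$. Hence $|D_h(z)|\le2^{1-|\xi|/26}D_h(r)$.

It remains to bound $|\xi|$ from below. Direct calculation gives
$$\xi=\frac{(e^{i\varphi}-1)(e^{i\varphi}+1-2r)}{4r^2}\quad(\delta=1),\qquad\xi=\frac{(e^{i\varphi}-1)(1-r^2e^{-i\varphi})}{4r}\quad(\delta=0).\tag{5}$$
If $\delta=0$, or if $\delta=1$ and $|\varphi|\le\pi/2$, this gives $|\xi|\ge ch|\varphi|$. In the remaining case, $|e^{i\varphi}+1-2r|\ge2r$ gives $|\xi|\ge c\sqrt h$. ∎

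## 3. Coefficient asymptotics, uniformly in the size

### The limit functions

Let $\Omega=\{\xi:\operatorname{Re}\xi\ge-1/2\}\setminus[-1/2,0)$. For $\xi\in\Omega$ define, with principal square roots,
$$W_0(\xi)=\tfrac12+\sqrt\xi,\qquad W_d(\xi)=\sqrt{\xi+d-\tfrac14+W_{d-1}(\xi)}\quad(d\ge1).$$
By induction, the radicands for $d\ge1$ have real part at least $3/4$, and $\operatorname{Re}W_d\ge1/2$. So each $W_d$ is continuous on $\Omega$.

Let $\xi$ range over a bounded subset of $\Omega$. The inequality $|W_d|^2\le|\xi|+d+|W_{d-1}|$ gives $W_d=O(\sqrt d)$. Substituting three times into the recurrence gives, successively,
$$W_d=\sqrt d+O(1),\qquad W_d=\sqrt d+\tfrac12+O(d^{-1/2}),\qquad W_d=\sqrt{\xi+d}+\tfrac12+O(d^{-1}).$$
It follows that
$$\log\big(W_d(\xi)+W_{d-1}(\xi+1)\big)=\log(2\sqrt d)+\frac1{2\sqrt d}+\frac{\xi/2-1/8}d+O(d^{-3/2}).$$
Therefore the functions
$$\gamma_h(\xi)=2^h\sqrt{h!}\;e^{\sqrt h}\,h^{\xi/2-1/8}\prod_{d=1}^h\frac1{W_d(\xi)+W_{d-1}(\xi+1)}\tag{6}$$
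converge, uniformly on bounded subsets of $\Omega$, to a continuous function $\gamma$ without zeros. Put
$$g_1(\xi)=(\sqrt{\xi+1}-\sqrt\xi)\,\gamma(\xi),\tag{7}$$
$$g_0(\xi)=(\sqrt{\xi+1}-\sqrt\xi)\,\Gamma(1+\xi)^{1/2}.\tag{8}$$
Here $\Gamma(1+\xi)^{1/2}$ is the analytic branch on $\operatorname{Re}\xi>-1$ that equals 1 at 0. We show below that $g_\delta(i\eta)$ decays exponentially for real $\eta$. So we may define the continuous functions
$$f_\delta(\tau)=\frac1{2\pi}\int_{-\infty}^\infty g_\delta(i\eta)\,e^{i\eta\tau}\,d\eta.\tag{9}$$

### The local limit theorem

Define
$$G_h=\frac{e^{-\sqrt h}\,h^{1/8}}{2^h\sqrt{h!}}\quad(\delta=1),\qquad G_h=\frac{e^{-1/2}\,r_h^{(h-1)/2}}{2^h\sqrt{h!}}\quad(\delta=0),$$
and, in both models,
$$s_h=\frac{\log h+1-\delta}2,\qquad a_{n,h}=\frac{G_h\,r_h^{-n}}{\kappa h},\qquad\tau_{n,h}=\frac n{\kappa h}-s_h.$$

**Proposition 6.** *For all $n\ge0$ and $h\ge1$ we have $T_{n,h}\le Ca_{n,h}$. As $h\to\infty$, uniformly in $n$,*
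$$T_{n,h}=a_{n,h}\big(f_\delta(\tau_{n,h})+o(1)\big).$$
*If $\delta=0$, the error $o(1)$ is $O(h^{-1/3})$.*

*Proof.* Put $\eta=\kappa h\varphi$ and
$$\chi_h(\eta)=G_h^{-1}e^{i\eta s_h}D_h(re^{-i\varphi})\qquad(|\eta|\le\kappa\pi h).$$
Extend $\chi_h$ by zero to the real line. Cauchy's formula reads
$$T_{n,h}=\frac{a_{n,h}}{2\pi}\int_{-\infty}^{\infty}\chi_h(\eta)\,e^{i\eta\tau_{n,h}}\,d\eta.\tag{10}$$
So it suffices to estimate the $L^1$ distance between $\chi_h$ and $\eta\mapsto g_\delta(i\eta)$.

*The central range.* Let $h$ be large and $|\eta|\le\log^2h$. By (5),
$$\xi=i\eta\,\big(1+O(h^{-1/2})\big).\tag{11}$$
In particular $\xi\in\Omega$.

The numbers $\beta Q_m$, $\beta w_m$ and $\beta\tilde w_m$ have nonnegative real parts, because $2rN_h(r)=1-r$. Also $\arg\beta=o(1)$. So $Q_m$, $w_m$ and $\tilde w_m$ lie in the sector $|\arg|\le\pi/2+o(1)$. Whenever the square of one of them also lies in this sector, it is the principal root of its square. In particular $Q_m=\sqrt{\xi+d}$.

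*Case $\delta=1$.* Here $\theta=1$. By (3), the preceding remark and induction on $d$,
$$w_{h-d}=W_d(\xi),\qquad\tilde w_{h-d}=W_{d-1}(\xi+1).$$
Thus (2), (4) and (6) give
$$\chi_h(\eta)=h^{(i\eta-\xi)/2}\,(\sqrt{\xi+1}-\sqrt\xi)\,\gamma_h(\xi).$$
By (11), this tends to $g_1(i\eta)$ for each fixed $\eta$.

*Case $\delta=0$.* By (2) and (4),
$$D_h=\frac{\theta^{h-1}}{2^h}(\sqrt{\xi+1}-\sqrt\xi)\prod_{d=1}^h(\xi+d)^{-1/2}\prod_{d=1}^h\Big(1+\frac{\theta(1-B_m-\tilde B_m)}{2\sqrt{\xi+d}}\Big)^{-1}.$$
We estimate the factors in turn.

- We have $\theta^{h-1}=r^{(h-1)/2}e^{-i\eta/2}\big(1+O(h^{-1}\log^2h)\big)$.
- By Stirling's formula, the first product is $h!^{-1/2}h^{-\xi/2}\Gamma(1+\xi)^{1/2}\big(1+O(h^{-1}\log^4h)\big)$.
- We have $\theta=(2\sqrt h)^{-1}\big(1+O(h^{-1}\log^2h)\big)$ and $\sum_{d=1}^h(\xi+d)^{-1/2}=2\sqrt h+O(1+|\xi|)$. By Lemma 4, the logarithm of the second product is therefore
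$$-\theta\sqrt h+O\big(|\theta|(1+|\xi|)+|\theta|^2\log h\big)=-\tfrac12+O(h^{-1/2}\log^2h).$$

The logarithmic derivative of $h^{-\xi/2}g_0(\xi)$, multiplied by $\xi$, is $O(\log^3h)$ in this range. By (11), replacing $\xi$ with $i\eta$ thus costs a factor $1+O(h^{-1/2}\log^3h)$. Hence
$$\chi_h(\eta)=g_0(i\eta)\big(1+O(h^{-1/3})\big)\qquad(|\eta|\le\log^2h).\tag{12}$$

*The tails.* In both models $\chi_h(0)$ converges, so it is bounded. Lemma 5 gives
$$|\chi_h(\eta)|\le Ce^{-c\min(|\eta|,\sqrt h)}.$$
Passing to the limit, $|g_\delta(i\eta)|\le Ce^{-c|\eta|}$.

The range $|\eta|>\sqrt h$ contributes $O(he^{-c\sqrt h})$ to $\int|\chi_h|$. So $\int|\chi_h|$ is bounded, and (10) gives $T_{n,h}\le Ca_{n,h}$. Dominated convergence on $|\eta|\le\sqrt h$ then gives
$$\int|\chi_h(\eta)-g_\delta(i\eta)|\,d\eta\to0.$$
For $\delta=0$, (12) and the tail bounds show that this integral is $O(h^{-1/3})$. ∎

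**Lemma 7.** *We have $f_1(\tau)>0$ for every real $\tau$. As $\tau\to+\infty$, $f_0(\tau)\sim\tau^{-3/2}/(2\sqrt\pi)$.*

*Proof.* Let $\delta=1$. Since $\prod_mA_m$ has nonnegative coefficients,
$$G_h^{-1}e^{i\eta s_h}\prod_{m<h}A_m(re^{-i\eta/(2h)})=\int e^{-i\eta t}\,d\mu_h(t)$$
for a finite positive measure $\mu_h$. By the preceding proof, the left side tends to $\gamma(i\eta)$, which is continuous and nonzero at $0$. By Lévy's continuity theorem, $\gamma(i\eta)$ is the Fourier transform of a nonzero finite positive measure.

By (7), $\gamma(i\eta)=g_1(i\eta)(\sqrt{1+i\eta}+\sqrt{i\eta})$ decays exponentially. So this measure has a bounded real-analytic density $p\ge0$, whose zeros are isolated. For $\operatorname{Re}\xi\ge0$,
$$\sqrt{\xi+1}-\sqrt\xi=\int_0^\infty e^{-\xi t}\rho(t)\,dt,\qquad\rho(t)=\frac{1-e^{-t}}{2\sqrt\pi\,t^{3/2}}>0.$$
Therefore $f_1(\tau)=\int_0^\infty p(\tau-t)\rho(t)\,dt>0$.

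Now let $\delta=0$. Move the contour in (9) to $\operatorname{Re}\xi=-1/2$, going around the cut $[-1/2,0]$. This is allowed because the gamma function decays exponentially in vertical strips. We obtain
$$f_0(\tau)=\frac1\pi\int_0^{1/2}\sqrt y\;\Gamma(1-y)^{1/2}e^{-\tau y}\,dy+O(e^{-\tau/2})\sim\frac{\Gamma(3/2)}{\pi}\,\tau^{-3/2}.$$
Since $\Gamma(3/2)=\sqrt\pi/2$, the claim follows. ∎

## 4. Proof of Theorems 1 and 2

We have $T_n=\sum_{h=1}^nT_{n,h}$. Write $h=k+y$, and call $h$ *central* if $|y|\le\ell\sqrt k$. All estimates for central $h$ below are uniform.

**Central terms for $\delta=1$.** By Stirling's formula,
$$a_{n,h}=\frac{1+O(1/h)}{2(2\pi)^{1/4}}\,h^{-9/8}e^{\Phi(h)},\qquad\Phi(h)=n\log(1+2\sqrt h)-\frac h2\log\frac{4h}e-\sqrt h.$$
Split $\Phi=\Phi_0+\Phi_1$, where
$$\Phi_0(h)=\frac{n-h}2\log(4h)+\frac h2,\qquad\Phi_1(h)=n\log\Big(1+\frac1{2\sqrt h}\Big)-\sqrt h.$$
By the definition of $k$,
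$$\Phi_0(k)=\frac n2\log\frac{4k}e+\frac k2,\qquad\Phi_0'(k)=0,\qquad\Phi_0''(k)=-\frac{\ell+1}{2k},$$
$$\Phi_1(k)=\Big(\frac\ell2-1\Big)\sqrt k-\frac\ell8+o(1),\qquad\Phi_1'(k)=-\frac{\ell+2}{4\sqrt k}+O(\ell/k).$$
In the central range, $\Phi_0'''=O(\ell k^{-2})$ and $\Phi_1''=O(\ell k^{-3/2})$. Taylor expansion and completion of the square give
$$\Phi(k+y)=\Phi(k)+\frac{(\ell+2)^2}{16(\ell+1)}-\frac{\ell+1}{4k}(y-y_0)^2+o(1),\qquad y_0=-\frac{\ell+2}{2(\ell+1)}\sqrt k.\tag{13}$$

Moreover $\tau_{n,h}=\ell/2-\frac12\log k+o(1)=\log2+o(1)$. By Proposition 6 and Lemma 7, $T_{n,h}\sim f_1(\log2)\,a_{n,h}$. Since $(\ell+2)^2/(\ell+1)=\ell+3+o(1)$, the central terms sum asymptotically to
$$\frac{f_1(\log2)}{2(2\pi)^{1/4}}\,k^{-9/8}\sqrt{\frac{4\pi k}\ell}\;\Big(\frac{4k}e\Big)^{n/2}\exp\Big(\frac k2+\Big(\frac\ell2-1\Big)\sqrt k-\frac\ell{16}+\frac3{16}\Big).$$
As $e^{-\ell/16}=(4k)^{-1/16}$, this is the first expression in Theorem 1.

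**Central terms for $\delta=0$.** Here $\log(1/r_h)=\log(4h)+1/(2h)+O(h^{-2})$. Therefore
$$a_{n,h}=\frac{2+O(1/h)}{e^{3/4}(2\pi)^{1/4}}\,h^{-3/4}e^{\Phi(h)},\qquad\Phi(h)=2n\log(\sqrt h+\sqrt{h+1})-h\log(4h)+\frac h2.$$
For central $h$ we have $\Phi(h)=\Psi(h)+\ell/2+o(1)$, where $\Psi(h)=(n-h)\log(4h)+h/2$. Now $\Psi'(k)=0$, $\Psi''(k)=-(\ell+1)/k$, and $\Psi'''=O(\ell k^{-2})$ in the central range. So
$$\Phi(k+y)=n\log\frac{4k}e+k+\frac\ell2-\frac{\ell+1}{2k}y^2+o(1).\tag{14}$$

This time $\tau_{n,h}\sim\ell/2$, so $f_0(\tau_{n,h})\sim\sqrt{2/\pi}\,\ell^{-3/2}$. This dominates the error $O(h^{-1/3})$ in Proposition 6. The central terms sum asymptotically to
$$\frac{2k^{-3/4}}{e^{3/4}(2\pi)^{1/4}}\cdot\sqrt{\frac2\pi}\,\ell^{-3/2}\cdot\sqrt{\frac{2\pi k}\ell}\cdot\Big(\frac{4k}e\Big)^ne^{k+\ell/2}.$$
As $e^{\ell/2}=2e^{1/4}\sqrt k$, this is the second expression in Theorem 1.

**The other terms.** In both models $\Phi$ is concave on $[1,\infty)$. By (13) and (14), $\Phi(k\pm\ell\sqrt k)\le\Phi(k)-c\ell^3$ for large $n$. By concavity the same bound holds for every noncentral $h$. The central sums already show $T_n\ge n^{-1}e^{\Phi(k)}$ for large $n$. Hence
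$$\sum_{\substack{h\le n\\ h\text{ noncentral}}}a_{n,h}\le Cn\,e^{\Phi(k)-c\ell^3}=O(n^{-2}T_n).\tag{15}$$
Since $T_{n,h}\le Ca_{n,h}$, Theorem 1 follows.

We have also shown that $H_n$ is central with probability tending to 1. On the central range, $T_{n,h}/T_n$ is uniformly asymptotic to a Gaussian density of variance $\kappa k/(\ell+1)$. Its mean is $k$ if $\delta=0$, and $k+y_0=k-\sqrt k/2+o(\sqrt{k/\ell})$ if $\delta=1$. This proves Theorem 2. ∎

For later use, the same estimates give
$$\sum_{h\text{ central}}a_{n,h}=O\big(\ell^{3(1-\delta)/2}\,T_n\big).\tag{16}$$

## 5. Proof of Theorem 3

We use two facts about possibly open terms from [2, §2.2], where inert terms are called terms of width 0.

1. If $u$ is inert and $v_1,\dots,v_j$ are SN, then $u\,v_1\cdots v_j$ is SN.
2. If $t$ is SN and $v$ is inert, then $t\,v$ is SN. (This is their lemma on contexts of width 1, applied to the context $[\,]\,v$.)

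Call a term *critical* if it has the form $u\,v_1\cdots v_j$ with $j\ge1$, where $u$ is a non-inert abstraction and $v_j$ is not inert.

**Lemma 8.** *A term that is not SN has a critical subterm.*

*Proof.* Take a minimal subterm that is not SN. It is neither a variable nor an abstraction. So it has the form $u\,v_1\cdots v_j$, where $j\ge1$ and $u$ is not an application. All its proper subterms are SN. By fact 1, $u$ is not inert, and hence is an abstraction. By fact 2, $v_j$ is not inert. ∎

We now count critical subterms. Fix $h$ and keep the notation of Section 2. For $m<h$, put
$$U_m=z(L_{m+1}-N_m),\qquad S_m=\frac1{1-zL_m},\qquad P_m=U_mS_mB_m.$$
At level $m$, the series $U_m$ counts non-inert abstractions, $S_m$ counts sequences of arguments with their application nodes, and $B_m$ counts non-inert terms. So $zP_m$ counts critical terms.

Let $M_m$ count subterms at level $m$ with one marked occurrence of a critical subterm. All subterms at level $h$ are inert, so
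$$M_h=0,\qquad M_m=zM_{m+1}+2zL_mM_m+zP_m\quad(m<h).\tag{17}$$
The same equations hold with tildes; for $m=h-1$ all their terms vanish.

Subtract the two versions of (17). We use $\Delta_m=A_m\Delta_{m+1}$ and the identities
$$2(L_mM_m-\tilde L_m\tilde M_m)=(L_m+\tilde L_m)(M_m-\tilde M_m)+\Delta_m(M_m+\tilde M_m),$$
$$U_m-\tilde U_m=z\Delta_{m+1},\qquad S_m-\tilde S_m=z\Delta_mS_m\tilde S_m,\qquad B_m-\tilde B_m=\Delta_m.$$
The result is
$$M_m-\tilde M_m=A_m(M_{m+1}-\tilde M_{m+1})+\Delta_mR_m,$$
where
$$R_m=A_m(M_m+\tilde M_m)+zS_mB_m+A_m\tilde U_m\tilde S_m(1+zS_mB_m).$$
Since $A_0\cdots A_{m-1}\Delta_m=D_h$, iteration gives
$$M_0-\tilde M_0=D_h\,R,\qquad R=\sum_{m<h}R_m.\tag{18}$$
The left side counts closed terms of binding height exactly $h$ with a marked critical subterm. The series $R$ has nonnegative coefficients.

We bound $R(r)$. At $z=r$, Lemma 4 and $2rL_m<1$ give
$$A_m\le\frac\theta{2w_m}\le\frac\theta{2\sqrt d}\le\frac12,\qquad U_m\le\frac{2r}{\theta\sqrt d},\qquad S_m\le2,\qquad B_m\le\frac1d.$$
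Also $\tilde U_m\le U_m$, $\tilde S_m\le S_m$ and $\tilde M_m\le M_m$. By (17),
$$M_m=\frac\theta{2w_m}(M_{m+1}+P_m)\le\frac12M_{m+1}+\frac{2r}{d^2}.$$
Hence $\sum_mM_m(r)=O(r)$. The same bounds give $R_m(r)\le M_m(r)+6r/d$. So $R(r)\le Cr\log(2h)$.

By Proposition 6, $T_{n-j,h}\le Ca_{n-j,h}=Ca_{n,h}r^j$. Lemma 8 and (18) now bound the number of non-SN closed terms of size $n$ and binding height $h$ by
$$\sum_{j=0}^nT_{n-j,h}\,[z^j]R\;\le\;Ca_{n,h}R(r)\;\le\;Ca_{n,h}\,r_h\log(2h).$$

Finally, sum over $h\le n$ using (15) and (16). For central $h$ we have $r_h=O(k^{-1/\kappa})$. So the proportion of non-SN terms is
$$O\big(k^{-1/\kappa}\,\ell^{\,1+3(1-\delta)/2}\big).$$
This is $O(n^{-1/2}\log^{3/2}n)$ for $\delta=1$ and $O(n^{-1}\log^{7/2}n)$ for $\delta=0$. ∎
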